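# An implicit function theorem over acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Myasnikov proved an implicit function theorem for regular quadratic equations, and towers of them, over free groups. We extend it to acylindrically hyperbolic groups, which may have torsion and need not be finitely generated or equationally Noetherian. The conclusion is pointwise: over a suitable solution of the quadratic equation, every solution of a given finite system lifts to the coordinate group.

## 1. Introduction

Let $S(X)=1$ be an equation over a group $G$, and put
$$\Gamma=(G*F(X))/\langle\langle S\rangle\rangle .$$
The solutions of $S=1$ in $G$ are the retractions $\Gamma\to G$. An *implicit function theorem* says that if a system in further unknowns can be solved in $G$ at every solution of $S=1$, then it can be solved in $\Gamma$, that is, by words in $X$.

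### Previous results

- Merzlyakov [Me] treated $G$ free and $S$ empty.
- Kharlampovich and Myasnikov [KM2, Theorems A and B] treated regular quadratic equations and regular NTQ systems over free groups, allowing inequations. Sela [S2] independently constructed such "formal solutions".
- Sela extended this to torsion-free hyperbolic groups [S7] and gave a version for free products [S10]. Heil [He] gave a version for all hyperbolic groups.
- André and Fruchter [AF] treated all acylindrically hyperbolic groups, with $S$ empty.

To my knowledge, no such theorem was known over general acylindrically hyperbolic groups when $X$ is constrained by a quadratic equation with coefficients. We prove one.

### Statement

Call $c\in G$ *loxodromic* if it is loxodromic for some acylindrical action of $G$ on a hyperbolic space. Then
$$E(c)=\{g: gc^kg^{-1}=c^{\pm k}\text{ for some }k\ge1\}$$
is virtually cyclic and almost malnormal [DGO]. If $E(c)$ is cyclic, as it always is when $G$ is torsion-free, then it is malnormal and equals the centralizer of $c$.

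Write $[x,y]=xyx^{-1}y^{-1}$. Let $S$ be a product of *factors* $[x,y]$, $x^2$, $z^{-1}c_jz$ in distinct variables, followed by a constant factor $d$. The coefficients $c_j,d\in G$ are required to have infinite order. We also allow *coefficient-free* $S$, a product of commutators and squares. Let $\Sigma$ be the associated compact surface, with one boundary component for each coefficient.

**Definition.** An equation $S=1$ with coefficients is *regular* if it has a solution $r$ satisfying one of the following.

- **(R1)** For some factor $[x,y]$, the element $c=r(y)$ is loxodromic, $E(c)$ is cyclic, and the value of some factor of $S$ does not commute with $c$.
- **(R2)** $G$ is torsion-free, and the factors split into two blocks $S=S'S''$ such that $c=r(S')$ is loxodromic and each block has a factor whose value does not commute with $c$.

A coefficient-free equation is *regular* if $\chi(\Sigma)\le-2$ and $G$ is acylindrically hyperbolic with no nontrivial finite normal subgroup.

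**Theorem A.** *Let $S=1$ be regular over $G$, and let $C\subset G$ be countable. There are solutions $\rho_n:\Gamma\to G$ with the following property. For every finite system $T(X,\mathbf y)=1$ with coefficients in $C$, and all large $n$, the map*
$$\rho_n:\{\mathbf y\in\Gamma^k: T(X,\mathbf y)=1\}\longrightarrow\{\mathbf y\in G^k: T(\rho_n(X),\mathbf y)=1\}$$
*is surjective.*

**Corollary B.** *Let $G=\Gamma_0\le\dots\le\Gamma_l$. Suppose each $\Gamma_{i+1}$ is either $(\Gamma_i*F(X_i))/\langle\langle S_i\rangle\rangle$ with $S_i$ regular over $\Gamma_i$, or $\Gamma_i*\mathbb Z$ with $\Gamma_i$ acylindrically hyperbolic and without nontrivial finite normal subgroups. Let $\mathcal S(X)=1$ be the resulting system over $G$.*

1. *$G$ and $\Gamma_l$ satisfy the same $\forall\exists$-sentences with parameters in $G$.*
2. *$\Gamma_l$ is discriminated by retractions to $G$, so it is the coordinate group of $\mathcal S$.*
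3. *If $\psi$ is quantifier-free with parameters in $G$, and $G\models\forall X\,(\mathcal S(X)=1\to\exists\mathbf y\,\psi(X,\mathbf y))$, then $\psi(X,\mathbf y)$ has a solution $\mathbf y$ in $\Gamma_l$.*

*Proof from Theorem A.* Consider one quadratic step. Write $\psi$ as a finite disjunction of systems of equations and inequations, and take $n$ large for all of them. A witness in $G$ over $\rho_n(X)$ lifts to $\Gamma$, and a lift automatically satisfies the inequations. This proves (3) for one step.

Applying this to $\psi(\mathbf u(X),\mathbf y)$, for tuples $\mathbf u(X)$ in $\Gamma$, shows that $\forall\exists$-sentences with parameters pass from $G$ to $\Gamma$. For a free product step this is [AF, Theorem 1.3]. So such sentences pass from $G$ to $\Gamma_l$. Since they include the universal sentences, existential sentences with parameters pass down, and hence so do $\forall\exists$-sentences. This gives (1), which implies (2) and (3). ∎

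### Scope

Over a torsion-free hyperbolic group, an equation that is regular in the sense of [KM2] is regular in ours. Indeed, all nontrivial elements are loxodromic, and $\Gamma$ is discriminated by retractions to $G$ ([KM1], [GLS, appendix]). So Corollary B contains the lifting assertions of Theorems A and B of [KM2].

Now let $G$ be any acylindrically hyperbolic group without nontrivial finite normal subgroups. It contains a hyperbolically embedded free group $F_2$, whose nontrivial elements are loxodromic with cyclic $E(\cdot)$ ([DGO, Theorem 2.24, Proposition 4.35], [Os, Theorem 1.4]). Consequently, if $S=1$ is any solvable equation as above with coefficients, then $[x,y]S=1$ is regular: send $x$ to $1$, and $y$ to a generator of $F_2$ that does not commute with $d$. This applies, for example, to $\mathrm{Out}(F_n)$ for $n\ge3$, to mapping class groups of closed orientable surfaces of genus at least 3, and to non-cyclic directly indecomposable right-angled Artin groups.

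The condition that $E(c)$ be cyclic cannot be dropped from (R1).

**Example.** Let $G=\langle a,b,c\mid a^2,b^2,c^2\rangle$. The equation $[x,y]=(abc)^2$ has the solution $(ab,cb)$, which satisfies the rest of (R1). Realize $G$ as a Fuchsian group of coarea $\pi$ with $abc$ parabolic. Any solution has commutator trace $-2$, since trace $2$ would force $x,y$ to commute. It therefore freely generates a once-punctured torus group, of coarea $2\pi$. This must be the unique torsion-free subgroup of index two, namely $\langle ab,cb\rangle$.

Conjugation by $b$ inverts $ab$ and $cb$, so it is central in $\mathrm{Out}(F_2)$. Hence $txt^{-1}=x^{-1}$ is solvable for $t$ at every solution. It is not solvable in $\Gamma$, which maps to $\mathbb Z$ with $x\mapsto1$.

We do not treat abelian floors or coefficients of finite order. We also make no algorithmic claim, since $G$ may have unsolvable word problem.

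### Method

We construct a set-theoretic section of $\rho_n$ that is multiplicative on prescribed pairs. It is a non-commutative analogue of a Brooks counting function, and goes back to Merzlyakov's idea of replacing marked subwords by variables. Large Dehn twists are used as in [Ba1, KM2], and filling laminations as in [S2]. Section 3 adapts the idea of cutting a surface into faithfully represented pieces from [GKM] and [GLS, appendix]. The proof of Theorem A uses no Makanin–Razborov process, Rips machine or shortening argument.

## 2. Standard paths and large powers

Suppose $G$ is not virtually cyclic. Let $c\in G$ be loxodromic and put $E=E(c)$. A *string* is a finite sequence of cosets in $G/E$. Substrings are consecutive, and a bar denotes reversal.

Nearest-point projections between the translates of an $E$-invariant quasi-axis of $c$ satisfy the projection axioms of [BBF]; see [DGO, proofs of Theorems 4.42 and 6.8]. By [BBFS, Theorem 4.1], a bounded perturbation gives finite, $G$-invariant distances $d_Y(Z,Z')$, defined for cosets $Z,Z'\ne Y$, which satisfy the strong projection axioms with some constant $\xi$. For fixed $Z,Z'\ne E$,
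$$d_E(Z,c^pZ')\to\infty\quad\text{as }|p|\to\infty. \tag{1}$$

For $K>3\xi$, the set $\{Y:d_Y(Z,Z')>K\}$ is finite and has a natural order [BBFS, Proposition 2.3]. Call the resulting string $P(Z,Z')$. It is $G$-equivariant, and $P(Z',Z)=\overline{P(Z,Z')}$. It is empty if $Z=Z'$, and for any fixed pair it is empty when $K$ is large.

A *chain* is a sequence $(Y_i)$ such that $Y_i\ne Y_{i+1}$, each $P(Y_i,Y_{i+1})$ is empty, and $d_{Y_i}(Y_{i-1},Y_{i+1})>K$.

**Lemma 1** (essentially [BBFS]).

(a) *For any cosets $Z_1,Z_2,Z_3$ there are strings $L_i$, and strings $J_{ij}$ of length at most 4, with $P(Z_i,Z_j)=L_iJ_{ij}\bar L_j$ for $i\ne j$.*

(b) *The terms of a chain are distinct, and $P(Y_i,Y_j)=(Y_{i+1},\dots,Y_{j-1})$ for $i<j$.*

(c) *An element that shifts a bi-infinite chain nontrivially is loxodromic.*

*Proof.* All references are to [BBFS].

(a) Let $L_i$ be the maximal common initial substring of the two paths from $Z_i$. By Lemma 3.6, $L_i$ and $\bar L_j$ cover all but at most two entries of $P(Z_i,Z_j)$. They overlap in at most one entry. Indeed, if $Y$ preceded $Y'$ in the overlap on $P(Z_1,Z_2)$, then it would do so on both $P(Z_1,Z_3)$ and $P(Z_3,Z_2)$. Lemma 2.2 would then give both $d_{Y'}(Y,Z_3)>\xi$ and $d_{Y'}(Y,Z_3)\le\xi$. Now delete the last entry of each nonempty $L_i$.

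(b) By Lemma 2.4 the terms are distinct, and the intermediate ones occur in order on $P(Y_i,Y_j)$. By Proposition 2.3, any further entry would belong to some $P(Y_h,Y_{h+1})$, which is empty.

(c) The projection complex is a quasi-tree in which these paths are quasi-geodesics (Theorem 3.5, Corollary 3.7). Stabilizers of pairs of distinct cosets are finite of bounded order, so the action is acylindrical (Theorem 3.9). ∎

From (1) we obtain the following principle.

> (★) Fix a finite set of cosets other than $E$. For $K$ large, and then $p$ large, a sequence of at least three cosets is a chain provided every three consecutive terms form a $G$-translate of $(Z,E,c^{\pm p}Z')$ with $Z,Z'$ in this set.

Call an element $w$ *clean* if it is loxodromic and $E(w)=\langle w\rangle$.

**Lemma 2.** *For fixed $g_i,a,b,g\in G$, the following hold for all large $p$.*

(a) *If $k\ge1$ and $g_1,\dots,g_{k-1}\notin E$, then $g_0c^{\pm p}g_1\cdots c^{\pm p}g_k\ne1$.*

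(b) *If $E$ is cyclic and $a\notin E$, then $w=ac^p$ is clean.*

(c) *If $E$ is cyclic and $a,b\notin E$, then $w=ac^pbc^{-p}$ is loxodromic, and $E(w)$ is cyclic or infinite dihedral. If $G$ is torsion-free, then $w$ is clean.*

(d) *In (b), and in (c) with $G$ torsion-free, $g\ne1$ implies $g\notin E(w)$.*

*Proof.* (a) Let $w$ be the product, and fix a coset $B\ne g_0E,\ g_k^{-1}E$. By (★), the sequence $B,\ g_0E,\ g_0c^{\pm p}g_1E,\dots,wB$ is a chain. So $wB\ne B$.

(b), (c) In the same way, the bi-infinite word $\cdots www\cdots$ gives a chain $\ell$. The element $w$ shifts it by 1 in (b) and by 2 in (c). So $w$ is loxodromic.

Let $h\in E(w)$. Then $\ell$ and $h\ell$ are both shifted nontrivially by some $w^k$. Take $Y\in\ell$ and $Y'\in h\ell$. By Lemma 1(a), applied twice, $P(Y,w^{kj}Y)$ and $P(Y',w^{kj}Y')$ share arbitrarily long substrings as $j\to\infty$. By periodicity, $h\ell=\ell$ up to reversal. Since $E$ is malnormal, $E(w)$ acts faithfully on $\ell\cong\mathbb Z$, so it is cyclic or infinite dihedral.

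Since $E$ is torsion-free, no reflection fixes an entry of $\ell$. In (b) the group contains the unit shift, so it contains no reflections at all. This proves (b).

In (c) with $G$ torsion-free there are no reflections, and it remains to exclude a unit shift. Four consecutive entries of $\ell$ are $c^pb^{-1}E,\ E,\ aE,\ ac^pbE$. A unit shift would have the form $ah$ with $h\in E$ and
$$hc^p\,b^{-1}E=a^{-1}E,\qquad hc^{-p}\,aE=bE .$$
The group $E$ acts freely on the cosets other than $E$. So these equations determine $hc^p$ and $hc^{-p}$, and hence $p$. This excludes all large $p$.

(d) If $g\in E(w)$, then $w$ is one of the two generators of $E(g)$. Distinct $p$ give distinct $w$. ∎

## 3. Solutions that are faithful along a curve

Let $Q=\pi_1\Sigma$. It is the subgroup of $\Gamma$ generated by the variables in the commutators and squares, the elements $z^{-1}c_jz$, and $d$. A homomorphism $Q\to G$ is *admissible* if it sends each boundary element to a conjugate of the corresponding coefficient. After conjugation, an admissible homomorphism extends to a solution $\Gamma\to G$.

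A *curve* is a two-sided simple closed curve on $\Sigma$ that is not boundary-parallel and bounds neither a disc nor a Möbius band. We use the same letter for a representative in $Q$. For a curve $\beta$, the subgroup $\langle\beta\rangle$ is malnormal in $Q$.

The goal of this section is the following.

**Proposition 3.** *There is a curve $\alpha$ such that, for every finite $A\subset Q$, some admissible $\rho$ is injective on $\langle\alpha\rangle A\langle\alpha\rangle$ and has $\rho(\alpha)$ clean.*

### 3.1. Dehn twists

Let $\Delta$ be $Q$ or $\Gamma$, acting on the tree dual to a curve $\beta$. Let $e$ be the edge with stabilizer $\langle\beta\rangle$, oriented from a vertex $o$ to a vertex $o'$. For an oriented edge $f=\gamma e$ put $\beta_f=\gamma\beta\gamma^{-1}$ and $\beta_{\bar f}=\beta_f^{-1}$. The $p$-fold Dehn twist is
$$\tau_p(\gamma)=\beta_{f_1}^p\cdots\beta_{f_k}^p\,\gamma,$$
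where $f_1,\dots,f_k$ is the path from $o$ to $\gamma o$. It is a homomorphism. It is the identity on the stabilizer of $o$, and a conjugation on every other vertex stabilizer.

Let $\rho:\Delta\to G$ be a homomorphism with $c=\rho(\beta)$ loxodromic. Define a $\rho\tau_p$-equivariant map on unoriented edges by
$$\iota_p(\gamma e)=\rho\tau_p(\gamma)E .$$
Suppose $ae\ne e$ is adjacent to $e$. Then $\tau_p(a)\in a\langle\beta\rangle$ if $ae$ meets $o$, and $\tau_p(a)\in\beta^pa\langle\beta\rangle$ if $ae$ meets $o'$. Accordingly $\iota_p(ae)$ is $\rho(a)E$ or $c^p\rho(a)E$. So (★) gives:

> (★★) Fix finitely many $a\in\Delta$ with $ae$ adjacent to $e$ and $\rho(a)\notin E$. For $K$ large, and then $p$ large, $\iota_p$ maps a geodesic to a chain provided its subpaths with two or three edges are translates of $(e,ae)$ or $(ae,e,a'e)$, with $a,a'$ in this finite set.

We say that $\rho$ *detects* a set of nontrivial elements if it kills none of them. The next lemma is a form of Baumslag's argument [Ba1].

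**Lemma 4.** *Let $\delta$ be a curve and let $A\subset Q\setminus\{1\}$ be finite. There is a finite set $A'$ of nontrivial elements in the groups of the components of $\Sigma\setminus\delta$ with the following property. Suppose $\rho$ detects $A'$, and $\rho(\delta)$ is loxodromic with $E(\rho(\delta))$ cyclic or infinite dihedral. Then $\rho\tau_p$ detects $A$ for large $p$, where $\tau_p$ twists along $\delta$.*

*Proof.* Consider the geodesics from $e$ to $\gamma e$ for $\gamma\in A$. They involve finitely many elements $a$ as in (★★). Each $[\delta,a\delta a^{-1}]$ is a nontrivial element of a vertex stabilizer. Let $A'$ consist of suitable conjugates of these commutators.

If $\rho(a)\in E(\rho(\delta))$, then $\rho$ kills $[\delta,a\delta a^{-1}]$. So (★★) applies, and $\iota_p(\gamma e)\ne\iota_p(e)$ unless $\gamma\in\langle\delta\rangle$. Nontrivial powers of $\delta$ also survive. ∎

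### 3.2. Preparing the solution

A *marking* of $Q$ is a presentation whose single relator is a product of factors $[x_i,y_i]$, $u_j$ and $u_j^2$ in distinct generators, where the factors $u_j$ represent the boundary components. Generators that occur squared are *crosscaps*. Every marking comes from a standard system of loops on $\Sigma$ [ZVC].

We may change a marking by cyclically permuting the factors, or by moving a chosen factor past others, which conjugates those others. We also use the identities
$$U[x,y]=[Ux,y]\cdot yUy^{-1},\tag{2}$$
$$s^2U=(sU^{-1}s^{-1})\,(sU)^2,\tag{3}$$
$$[u,v][x,y]=u[Ux,y]u^{-1}\cdot[u,yv]\quad\text{for }U=vu^{-1}v^{-1}.\tag{4}$$

A factor $[x,y]$ is a *good handle* for $r:Q\to G$ if $r(x)$ and $r(y)$ do not commute, and one of them is loxodromic with cyclic $E(\cdot)$.

The substitutions $x\mapsto xy^p$ and $y\mapsto yx^p$ preserve $[x,y]$. Apply them alternately to a good handle and use Lemma 2(b),(d). Without changing the values of the other generators, we can arrange
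$$r(x)=a,\qquad r(y)=ba^p,\tag{5}$$
with the choices made in the following order.

1. $b$ is clean, and $E(b)$ avoids any prescribed finite set of nontrivial elements.
2. $a$ is clean, and $E(a)$ avoids any prescribed finite set of nontrivial elements, which may depend on $b$.
3. $p$ is arbitrarily large, and $ba^p$ is clean.

Given a word $U$ in the other generators, we can require $r(U)a\ne1$. Then the new handle $[Ux,y]$ in (2) or (4) is good, by Lemma 2(d). We always do this.

Call a marking together with a homomorphism $r$ *prepared* if all $r(u_j)$ have infinite order and one of the following holds:

- there is a good handle;
- there are no commutator factors, and (R2) holds.

**Lemma 5.** *If $S=1$ is regular, then there is a prepared marking with $r$ admissible.*

*Proof.* Suppose $S$ is coefficient-free. Then $Q$ has a marking with a commutator factor, and is fully residually free [Ba1, Ba2]. Map $Q$ to the subgroup $F_2\le G$ from the introduction, detecting this commutator and all crosscaps. From now on let $S$ have coefficients.

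Suppose (R1) holds. If $r(x)\notin E(c)$, the handle is good. Otherwise, apply (2) to a factor $U$ with $r(U)\notin E(c)$ to obtain a good handle.

Suppose (R2) holds and there is a factor $[x,y]$, say in $S'$. Using (2) within $S'$, and then $x\mapsto xy$ or $y\mapsto yx$, arrange $r(x),r(y)\notin E(c)$. Move $[x,y]$ to the start of $S'$, and move a factor $U$ of $S''$ with $r(U)\notin E(c)$ to the end of $S''$. Conjugate the values of the generators in $S''$ by $c^p$. Then $Ux$ has the clean value $c^pr(U)c^{-p}r(x)$, and (2) gives a good handle by Lemma 2(c),(d).

Given a good handle, we remove crosscaps $s$ with values of finite order one at a time. Bring the relator to the form $s^2[x,y]U\cdots$, with $U$ a boundary factor, and arrange (5). Apply (2) and then (3). The crosscap is replaced by $ysy^{-1}U$, whose value is conjugate to
$$b^{-1}r(U)b\cdot a^pr(s)a^{-p}.$$
This has infinite order if $r(s)=1$. Otherwise it has infinite order by Lemma 2(c), once $E(a)$ avoids $r(s)$ and $b^{-1}r(U)b$.

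Finally, suppose (R2) holds with no commutator factors. Move a crosscap $s$ with $r(s)=1$ directly in front of a factor $U$ of the same block with $r(U)\ne1$, and apply (3). This preserves (R2) and reduces the number of crosscaps with trivial value. ∎

### 3.3. Detecting finite sets

Call two curves $(\beta,\alpha)$ a *dual pair* in either of these cases:

- their geometric intersection number is 1;
- it is 2, the curve $\beta$ separates $\Sigma$, and $G$ is torsion-free.

**Lemma 6.** *Let $\Sigma$ be a one-holed torus or have $\chi(\Sigma)\le-2$, with a prepared marking and homomorphism $r$. For every finite $A\subset Q\setminus\{1\}$ there are a homomorphism $\rho:Q\to G$ and a dual pair $(\beta,\alpha)$ such that:*

- *$\rho$ detects $A$ and agrees with $r$, up to conjugacy, on each boundary element;*
- *$\rho(\beta)$ is clean;*
- *the pair belongs to a finite list that depends only on the marking.*

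*Proof.* We induct on the number of commutator factors, and then on the total number of factors.

In each case below we find a curve $\delta$, take the set $A'$ of Lemma 4, and modify $r$ so that $r(\delta)$ is as in that lemma. Each component of $\Sigma\setminus\delta$ will either have its part of $A'$ detected already, or be a smaller prepared surface. We apply induction to the latter. This preserves the conjugacy classes of its boundary values, so the homomorphisms on the components can be reassembled on $Q$. Twisting along $\delta$ then detects $A$. It does not change the conjugacy class of the value of $\delta$, or of any loop in a component.

*Case 1: a good handle $[x,y]$ and another commutator factor.* Apply (4) and put $\delta=yv$. In (5), choose $r(v)b\ne1$, and then $r(v)b\notin E(a)$. The value of $\delta$ is conjugate to $r(v)ba^p$, so it is clean. Cutting along $\delta$ replaces $[u,\delta]$ by two boundary factors and leaves a prepared surface.

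*Case 2: the good handle is the only commutator, and there are at least two other factors.* Write the relator as $U_1[x,y]U_2\cdots$, where $U_j$ is $u_j$ or $u_j^2$. Apply (2) and put $\delta=yU_1y^{-1}U_2$. In (5), let $E(a)$ avoid $r(u_1)$ and $b^{-1}r(u_2)b$. By malnormality it avoids their nontrivial powers too.

Lemma 2(c) applies to the value of $\delta$. By Lemma 2(a), we can detect any given finite set of nontrivial elements of $\langle yu_1y^{-1}\rangle*\langle u_2\rangle$, the group of one component. The other component is prepared and has fewer factors.

*Case 3: the relator is $[x,y]u$.* Put $\delta=y$. The complement has group $\langle u\rangle*\langle y\rangle$. In (5), choose $b$ with $r(u)\notin E(b)$. In the value of a reduced word in $u,y$, the elements between consecutive powers $a^{\pm p}$ are, up to inversion,
$$r(u)^kb,\qquad r(u)^k\ \ (k\ne0),\qquad b^{-1}r(u)^kb\ \ (k\ne0).$$
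All of these are nontrivial. Let $E(a)$ avoid the finitely many that arise from $A'$, and apply Lemma 2(a). The dual pair is $(y,x)$.

*Case 4: no commutator factors.* Write the relator as $U_1\cdots U_h$, with $c=r(U_1\cdots U_k)$ as in (R2). Each block has at least two factors with values outside $E(c)$, because its product lies in $E(c)$. After reordering within blocks, we may assume these include $U_1,U_k,U_{k+1},U_h$.

Conjugate the values in the second block by $c^p$. By Lemma 2, both $\delta=U_kU_{k+1}$ and $\delta'=U_hU_1$ have clean values. We can also detect any given finite sets of nontrivial elements of $\langle u_k\rangle*\langle u_{k+1}\rangle$ and $\langle u_h\rangle*\langle u_1\rangle$.

If $h=4$, these are the groups of the two components, and the dual pair is $(\delta,U_1U_2)$.

If $h>4$, the remaining component satisfies (R2) with first block $U_hU_1$. Indeed, we can detect $[U_1,\delta']$. By Lemma 2(d), applied after a conjugation, the value of $\delta'$ also fails to commute with that of $U_j$ for $j\notin\{1,k,k+1,h\}$.

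Every step involves only finitely many choices of marking. A dual pair in the smaller surface remains a dual pair in $\Sigma$. ∎

### 3.4. Proof of Proposition 3

Regularity implies that $\Sigma$ is a one-holed torus or $\chi(\Sigma)\le-2$. Apply Lemmas 5 and 6 to an exhaustion of $Q\setminus\{1\}$. Some dual pair $(\beta,\alpha)$ then works for every finite set. In the tree dual to $\beta$, we may assume that the axis $\ell$ of $\alpha$ contains $e$.

Let $D=\langle\alpha\rangle A\langle\alpha\rangle$. If $a\notin\langle\alpha\rangle$, then $\ell\cap a\ell$ is bounded. Otherwise $\alpha^{-1}a\alpha^{\pm1}a^{-1}$ would fix two edges and so be trivial, contrary to the malnormality of $\langle\alpha\rangle$.

The geodesic from $e$ to $\alpha^ia\alpha^je$ is a translate of the geodesic from $\alpha^{-i}e\subset\ell$ to $a\alpha^je\subset a\ell$. This has two consequences.

- The geodesics from $e$ to $\gamma e$, for $\gamma\in D$, contain only finitely many $Q$-orbits of subpaths with at most three edges.
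- The set $D_0$ of $\gamma\in D$ with $d(e,\gamma e)\le\max_{a\in A}d(e,ae)$ is finite.

Choose an admissible $\rho$ with $\rho(\beta)$ clean. By detecting the commutators $[g,\beta]$, we can ensure $\rho(g)\notin E(\rho(\beta))$ for any finitely many $g\notin\langle\beta\rangle$. So we may assume that (★★) applies to all geodesics from $e$ to $\gamma e$ with $\gamma\in D\cup A^{-1}D_0$.

By the twist formula, $\tau_p(\alpha)$ is conjugate to $g\beta^{\pm p}$ in the first case of a dual pair, and to $g\beta^pg'\beta^{-p}$ in the second. Here $g,g'\notin\langle\beta\rangle$ are independent of $p$. By Lemma 2, we may therefore also assume that $\rho\tau_p(\alpha)$ is clean for large $p$.

To prove injectivity on $D$, it suffices to consider an equality $\rho\tau_p(\gamma)=\rho\tau_p(a)$ with $\gamma\in D$ and $a\in A$. The geodesics from $e$ to $\gamma e$ and from $e$ to $ae$ map to chains with the same endpoints. By Lemma 1(b) they have equal length, so $\gamma\in D_0$. The geodesic from $e$ to $a^{-1}\gamma e$ then maps to a chain whose endpoints coincide. Hence $a^{-1}\gamma\in\langle\beta\rangle$, and so $\gamma=a$. ∎

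## 4. The test sequence

### 4.1. A lamination

The surface $\Sigma$ carries a pseudo-Anosov homeomorphism $\phi$ [Pe]. After taking a power, it preserves every oriented boundary component. Fix a hyperbolic metric with geodesic boundary, and let $\alpha_n$ be the geodesic representing $\phi^n(\alpha)$. Proposition 3 holds for every $\alpha_n$, since precomposition with $\phi^{-n}$ preserves admissibility.

We use the following standard facts [FLP, CB]; for non-orientable $\Sigma$, pass to the orientation cover.

- There are $\lambda_n\to\infty$ such that $\alpha_n/\lambda_n$ converges to a nonzero measured lamination $\mu$. The convergence is weak-* convergence of measures on the space of geodesics of $\tilde\Sigma$.
- The lamination has no closed leaves, isolated leaves or atoms. Its complementary regions are ideal polygons, together with one crown around each boundary component.
- Only finitely many leaves in $\tilde\Sigma$ end at any given ideal point.

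Choose a connected complex $M_G$ with fundamental group $G$. Glue $\Sigma$ to it along disjoint circles representing the coefficients. If $\Sigma$ is closed, glue instead at one point lying off the lamination and off all the $\alpha_n$. The resulting space $M$ has fundamental group $\Gamma$, and $\tilde M$ is a tree of copies of $\tilde M_G$ and $\tilde\Sigma$.

Identify two points of $\tilde M$ when the leaves separating them have measure zero, and call the quotient $\Gamma$-set $\mathcal T$. Let $t_0\in\mathcal T$ be the class of the base copy of $\tilde M_G$. Each class is a leaf, an ideal polygon, or a single copy of $\tilde M_G$ together with the adjoining complementary regions. Therefore
$$\mathrm{Stab}(t_0)=G,\qquad \mathrm{Stab}(t)=1\ \text{ for }t\notin\Gamma t_0.\tag{6}$$
Weak-* convergence also gives the following.

> (†) Suppose $p_n\to p$ and $q_n\to q$ in a copy of $\tilde\Sigma$, and only $o(\lambda_n)$ lifts of $\alpha_n$ separate $p_n$ from $q_n$. Then $p$ and $q$ have the same class in $\mathcal T$.

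Let $T_n$ be the tree dual to the lifts of $\alpha_n$ in $\tilde M$, and let $o$ be the vertex containing $\tilde M_G$. Each variable $x\in X$ is represented by a loop that passes through $\Sigma$ once. So there is a geodesic segment $I_x$, in a copy of $\tilde\Sigma$, running from $\tilde M_G$ to $x\tilde M_G$. The lifts of $\alpha_n$ that it crosses form the geodesic $w_x$ from $o$ to $xo$ in $T_n$.

A *model segment* is a subpath of some $w_x$, read in either direction and recorded together with its position. Two distinct edges in one copy of $\tilde\Sigma$ have trivial common stabilizer. So a model segment with at least two edges has trivial stabilizer in $\Gamma$.

### 4.2. The solutions $\rho_n$

Enumerate $C$.

**Proposition 7.** *For every $n$ there are a solution $\rho=\rho_n$ with $\rho(\alpha_n)$ clean, a system of paths $P(\cdot,\cdot)$ on $G/E$ with $E=\langle\rho(\alpha_n)\rangle$, a coset $B$, and a $\rho$-equivariant map $\iota$ from the edges of $T_n$ to $G/E$, such that:*

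(a) *$P(B,\rho(x)B)=\iota(w_x)$ for $x\in X$, and $P(B,gB)$ is empty for the first $n$ elements $g$ of $C$.*

(b) *If $w,w'$ are model segments with at least two edges and $g\,\iota(w)=\iota(w')$ for some $g\in G$, then some $\gamma\in\Gamma$ satisfies $\gamma w=w'$ and $\rho(\gamma)=g$.*

*Proof.* Choose the representative $\alpha_n\in Q$ so that its edge $e$ meets $o$. Choose a finite set $A\subset Q$, consisting of $1$ and of elements $a$ with $ae$ adjacent to $e$, such that every model segment with two or three edges is a translate of some $(e,ae)$ or $(ae,e,a'e)$. Put $D=\langle\alpha_n\rangle A\langle\alpha_n\rangle$.

By Proposition 3 there is a solution $r$ that is injective on $D$ and has $r(\alpha_n)$ clean. In particular $r(a)\notin E$ for $a\in A\setminus\{1\}$. Put $\rho=r\tau_p$ and $\iota=\iota_p$, twisting along $\alpha_n$. The twist fixes $G$ pointwise, so $\rho$ is a solution. By §3.1 the twist permutes each double coset in $D$, so $\rho$ is injective on $D$.

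(a) Let $f$ and $f'$ be the first and last edges of $w_x$. The edges $f$ and $x^{-1}f'$ meet $o$, so their images do not depend on $p$. Choose $B$ different from these images, for every $x$.

Now attach a pendant edge to $T_n$ at $\gamma o$ for each $\gamma\in\Gamma$, and map it to $\rho(\gamma)B$. The computation preceding (★★) holds for these edges too. Thus, for $K$ large and then $p$ large, the sequence $B,\ \iota(w_x),\ \rho(x)B$ is a chain, and Lemma 1(b) applies. Taking $K$ large also handles the constants, and any $x$ for which $w_x$ is empty.

(b) Write $w=(f_i)$ and $w'=(f_i')$. The group $\Gamma$ is transitive on edges, and $\rho$ maps $\mathrm{Stab}(e)$ onto $E$. So some $\gamma$ satisfies $\gamma f_1=f_1'$ and $\rho(\gamma)=g$.

Suppose $\gamma f_i=f_i'$, and translate this edge to $e$. Then $\gamma f_{i+1}$ and $f'_{i+1}$ become $he$ and $h'e$ with $h,h'\in D$. Their images coincide, so $\rho(h\alpha_n^k)=\rho(h')$ for some $k$. Injectivity on $D$ gives $he=h'e$. By induction $\gamma w=w'$. ∎

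## 5. Lifting

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. From now on objects depend on $n$, limits are taken along $\omega$, and assertions hold for $\omega$-almost all $n$. A length is *small* if its ratio to $\lambda_n$ tends to $0$, and *long* otherwise.

**Proposition 8.** *Given finitely many sequences of pairs $(g,h)$ in $G$, there are maps $\theta=\theta_n:G\to\Gamma$ such that:*

- *$\rho\theta=\mathrm{id}_G$, $\theta(1)=1$, and $\theta$ commutes with inversion;*
- *$\theta(\rho(x))=x$ for $x\in X$, and $\theta$ fixes the first $n$ elements of $C$;*
- *$\theta(gh)=\theta(g)\theta(h)$ for each of the given pairs.*

*Proof of Theorem A from Proposition 8.* Suppose that for infinitely many $n$ some solution $\mathbf b_n$ of $T(\rho_n(X),\mathbf y)=1$ does not lift. Choose $\omega$ containing this set of indices. Write each equation of $T$ as a word in the variables and constants, and let $g_1,\dots,g_l\in G$ be the values of its letters. Apply Proposition 8 to all the pairs $(g_1\cdots g_{i-1},g_i)$. Then $T(X,\theta(\mathbf b_n))=1$ and $\rho_n\theta(\mathbf b_n)=\mathbf b_n$, a contradiction. ∎

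The rest of the paper proves Proposition 8. Put $N=\ker\rho$.

### 5.1. Normal lifts

A string is *legal* if it equals $g\,\iota(w)$ for some $g\in G$ and some model segment $w$. A *lift* of a legal string $V$ is a $\Gamma$-translate of a model segment whose image under $\iota$ is $V$. For example, $gw$ is a lift of $g\,\iota(w)$. Lifts restrict to lifts of substrings. By Proposition 7(b):

> $N$ acts simply transitively on the lifts of any legal string of length at least 2.

Let $w$ be a long model segment. It lies in $w_x$ for a fixed $x$. Its last edge corresponds to a crossing point on the compact segment $I_x$. Let $t(w)\in\mathcal T$ be the class of the limit of these points.

Each $w_x$ is long. Indeed, $x\notin G$, because there is a homomorphism $\Gamma\to\mathbb Z/2$ that kills $G$ and the other variables but not $x$. So $xt_0\ne t_0$ by (6), and (†) applies. By (†) again,
$$t(w_x)=xt_0,\qquad t(\bar w_x)=t_0 .$$

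**Lemma 9.** *If $w,w'$ are long model segments and $\gamma_nw=w'$, then $\gamma_n$ equals a fixed $\gamma$ for almost all $n$, and $t(w')=\gamma\,t(w)$.*

*Proof.* Let $w\subset w_x$ and $w'\subset w_{x'}$. For some $\varepsilon>0$, at least $\varepsilon\lambda_n$ lifts of $\alpha_n$ cross both $\gamma_nI_x$ and $I_{x'}$. In particular these two segments lie in the same copy of $\tilde\Sigma$.

Suppose $\gamma_n$ is not almost always constant. By proper discontinuity, $\gamma_nI_x$ converges to an ideal point $\zeta$. Let $\mathcal F$ be the compact set of geodesics that meet $I_{x'}$ and end at $\zeta$. Every compact neighbourhood of $\mathcal F$ contains the common lifts for almost all $n$, so it has $\mu$-measure at least $\varepsilon$. Hence $\mu(\mathcal F)\ge\varepsilon$. But $\mathcal F$ contains only finitely many leaves and $\mu$ has no atoms, a contradiction.

The last assertion follows from (†), since $\gamma$ takes the crossing point for $w$ to the lift of $\alpha_n$ containing the crossing point for $w'$. ∎

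Choose representatives of the $\Gamma$-orbits in $\mathcal T$, including $t_0$. For $t\in\mathcal T$, take $\eta\in\Gamma$ moving $t$ to its representative, and put
$$\kappa(t)=\rho(\eta)^{-1}\eta\in N.$$
By (6), $\eta$ is unique up to left multiplication by an element of $G$. Since $\rho$ is the identity on $G$, the element $\kappa(t)$ does not depend on this choice. Moreover,
$$\kappa(\gamma t)=\rho(\gamma)\kappa(t)\gamma^{-1}.$$

The *normal lift* of a long legal string $V=g\,\iota(w)$ is
$$\nu(V)=g\,\kappa(t(w))\,w .$$
This is well defined for almost all $n$. Indeed, suppose also $V=g'\iota(w')$. Proposition 7(b) and Lemma 9 give a fixed $\gamma$ with $w'=\gamma w$, $g=g'\rho(\gamma)$ and $t(w')=\gamma t(w)$. The two expressions for $\nu(V)$ then agree.

Normal lifts have three properties.

- **(N1)** $\nu(gV)=g\,\nu(V)$ for every sequence $g$ in $G$.
- **(N2)** Let $V,V'$ be long substrings of a legal string $L$, each read in either direction. If their last entries are a small distance apart in $L$, then $\nu(V)$ and $\nu(V')$ are restrictions of one lift of $L$.
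- **(N3)** $\nu(\iota(w_x))=\rho(x)x^{-1}w_x$ and $\nu(\iota(\bar w_x))=\bar w_x$.

Properties (N1) and (N3) are immediate from the definition. For (N2), write $L=g\,\iota(w)$. By (†), the two corresponding subpaths of $w$ have the same value of $t$.

### 5.2. The invariant $\Theta$

Let $m=\lceil\varepsilon\lambda_n\rceil$, where $\varepsilon>0$ will be chosen in §5.3. Since $E$ is malnormal, $G$ acts freely on legal strings of length $m$. We can therefore choose a lift $s(W)$ of every such string so that
$$s(gW)=g\,s(W)\qquad(g\in G).$$
By (N1), we may require $s(W)=\nu(W)$ for any finitely many sequences $W$.

A *window* of a string $P$ is an occurrence of a legal substring of length $m$. Order the windows by position. Two successive windows are *linked* if they overlap in at least $m/2$ entries. A *run* is a maximal sequence of successively linked windows.

A lift of one window determines a unique lift of the next linked window that agrees with it on the overlap. We call this *transport*. It commutes with the action of $N$.

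Let $R$ be a run from $W_1$ to $W_k$. Transport the lift $\overline{s(\bar W_1)}$ of $W_1$ along $R$. The result is $\Theta(R)\,s(W_k)$ for a unique $\Theta(R)\in N$. If $P$ has runs $R_1,\dots,R_l$ in order, put
$$\Theta(P)=\Theta(R_1)\cdots\Theta(R_l),$$
with $\Theta(P)=1$ if there are no runs. Directly from the definition,
$$\Theta(gP)=g\,\Theta(P)g^{-1},\qquad\Theta(\bar P)=\Theta(P)^{-1}.\tag{7}$$

### 5.3. Multiplicativity at finitely many cuts

**Lemma 10.** *Given finitely many sequences of decompositions $P=P'JP''$ with $|J|\le4$, one can choose $\varepsilon$ and $s$ so that*
$$\Theta(P)=\Theta(P')\Theta(P'')$$
*for all of them, and $\Theta(\iota(w_x))=x\rho(x)^{-1}$ for all $x\in X$.*

*Proof.* For each decomposition, consider three possible kinds of *witness*:

1. a legal substring of $P$ that has long intersection with both $P'$ and $P''$;
2. a long legal substring of $P'$ ending a small distance from the end of $P'$;
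3. a long legal substring of $P''$ starting a small distance from the start of $P''$.

These notions do not involve $\varepsilon$. For each decomposition, fix one witness of every kind that exists. Now choose $\varepsilon$ so small that all these witnesses, and all the $w_x$, have length at least $m$. For a witness of the first kind, require at least $m$ entries in each of $P'$ and $P''$.

We require $s=\nu$ on the finitely many windows named below, and on their reversals. These windows do not depend on $s$.

The string $\iota(w_x)$ has a single run. Require $s=\nu$ on its first and last windows. By (N2) and (N3), transport starts on $w_x$ and stays on $w_x$, while the chosen lift of the last window lies on $\rho(x)x^{-1}w_x$. Hence $\Theta(\iota(w_x))=x\rho(x)^{-1}$.

Now fix a decomposition $P=P'JP''$.

*Case A: there is a witness $L$ of the first kind.* Let $W'$ be the last $m$ entries of $P'$, and $W''$ the first $m$ entries of $P''$. These, and all substrings of length $m$ between them, are windows contained in $L$. So the last run $R'$ of $P'$ and the first run $R''$ of $P''$ merge into one run $R$ of $P$. The other runs are unchanged.

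By (N2), $s(W')$ and $\overline{s(\bar W'')}$ are restrictions of one lift of $L$. Transport therefore takes the first to the second. Hence $\Theta(R)=\Theta(R')\Theta(R'')$.

*Case B: there is no witness of the first kind.* Then the maximum of $\min(|W\cap P'|,|W\cap P''|)$ over all windows $W$ of $P$ is small. Otherwise a maximizing window would be such a witness.

So the windows divide into *left* windows, which lie in $P'$ up to a small part, and *right* windows, which lie in $P''$ up to a small part. A left and a right window have small overlap, so they are not linked. By symmetry, it suffices to show that the left runs contribute $\Theta(P')$.

This is clear if every left window lies in $P'$. Otherwise, let $V$ be the last left window. Then $V\cap P'$ is a witness of the second kind. So a witness of that kind was fixed before $\varepsilon$ was chosen, and it has length at least $m$. Consequently $P'$ has a last window $W'$, which ends a small distance from the end of $P'$.

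All windows from $W'$ to $V$ are therefore linked. The left runs are thus the runs of $P'$, with the last one extended from $W'$ to $V$. Every window of this extension contains the long string $W'\cap V$, so transport preserves the lift of that string. By (N2), both $\nu(W')$ and $\nu(V)$ restrict to $\nu(W'\cap V)$. Thus transport takes $s(W')$ to $s(V)$, and extending the run does not change its value. ∎

### 5.4. Proof of Proposition 8

For each given pair $(g,h)$, apply Lemma 1(a) to $Z_1=B$, $Z_2=gB$, $Z_3=ghB$. Apply Lemma 10 to all the resulting decompositions. By (7),
$$\Theta(P(Z_i,Z_j))=\Theta(L_i)\Theta(L_j)^{-1}.$$
Define
$$\theta(g)=\Theta(P(B,gB))\,g\in\Gamma .$$
For each given pair,
$$\theta(g)\theta(h)=\Theta(P(B,gB))\,\Theta(P(gB,ghB))\,gh=\Theta(P(B,ghB))\,gh=\theta(gh).$$

Since $\Theta$ takes values in $N$, we have $\rho\theta=\mathrm{id}_G$. Clearly $\theta(1)=1$, and (7) gives $\theta(g^{-1})=\theta(g)^{-1}$. Finally, by Proposition 7(a) and Lemma 10, $\theta$ fixes the first $n$ elements of $C$, and
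$$\theta(\rho(x))=x\rho(x)^{-1}\rho(x)=x .$$
This proves Proposition 8, and with it Theorem A. ∎

## References

- [AF] S. André, J. Fruchter, *Formal solutions and the first-order theory of acylindrically hyperbolic groups*, J. London Math. Soc. 105 (2022); arXiv:2005.00216.
- [Ba1] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962).
- [Ba2] B. Baumslag, *Residually free groups*, Proc. London Math. Soc. 17 (1967).
- [BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).
- [BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019); arXiv:1711.08722.
- [CB] A. Casson, S. Bleiler, *Automorphisms of Surfaces after Nielsen and Thurston*, Cambridge University Press, 1988.
- [DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).
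- [FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).
- [GKM] D. Gallo, M. Kapovich, A. Marden, *The monodromy groups of Schwarzian equations on closed Riemann surfaces*, Ann. of Math. 151 (2000).
- [GLS] V. Guirardel, G. Levitt, R. Sklinos, *Towers and the first-order theory of hyperbolic groups*, arXiv:2007.14148.
- [He] S. Heil, *Test sequences and formal solutions over hyperbolic groups*, arXiv:1811.06430.
- [KM1] O. Kharlampovich, A. Myasnikov, *Irreducible affine varieties over a free group I, II*, J. Algebra 200 (1998).
- [KM2] O. Kharlampovich, A. Myasnikov, *Algebraic geometry over free groups: lifting solutions into generic points*, arXiv:math/0407110.
- [Me] Yu. I. Merzlyakov, *Positive formulae on free groups*, Algebra i Logika 5 (1966).
- [Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
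- [Pe] R. Penner, *A construction of pseudo-Anosov homeomorphisms*, Trans. Amer. Math. Soc. 310 (1988).
- [S2] Z. Sela, *Diophantine geometry over groups II: completions, closures and formal solutions*, Israel J. Math. 134 (2003).
- [S7] Z. Sela, *Diophantine geometry over groups VII: the elementary theory of a hyperbolic group*, Proc. London Math. Soc. 99 (2009).
- [S10] Z. Sela, *Diophantine geometry over groups X: the elementary theory of free products of groups*, arXiv:1012.0044.
- [ZVC] H. Zieschang, E. Vogt, H.-D. Coldewey, *Surfaces and Planar Discontinuous Groups*, Lecture Notes in Math. 835, Springer, 1980.
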